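# Tight bounds for utility-oblivious auctions with a risk-averse seller

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sundararajan and Yan asked for truthful auctions that are approximately optimal for every concave utility of revenue at once. For k units and n i.i.d. regular bidders they obtained the ratio 1/8. We prove the optimal ratio 1/2, and we prove it for non-identical regular bidders under any matroid constraint. For i.i.d. bidders we show that the best achievable ratio is 1 − Θ(k^{−1/2} + n^{−1/3}) for all 2 ≤ k ≤ n. One anonymous price attains this rate, and no randomized truthful mechanism has a better one. We also improve the known guarantees for VCG, and we disprove the conjectured exact Bulow–Klemperer theorem for risk-averse sellers for every k ≥ 2.

## 1. Model and results

### Model

Bidder $i$ has an independent uniform quantile $q_i\in(0,1)$ and value $v_i(q_i)$. The function $v_i$ is continuous, nonnegative and strictly decreasing on $(0,1]$. The revenue curve is $R_i(q)=qv_i(q)$, with $R_i(0)=0$. The bidder is *regular* if $R_i$ is concave and continuous on $[0,1]$. This class contains the smooth, strictly concave class of [SY]. Our negative results hold for that smaller class too.

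Mechanisms are ex post truthful and individually rational, and losers pay nothing. Thus bidder $i$ faces a threshold $\theta_i(q_{-i})\in[0,1]$. Up to ties, she wins when $q_i<\theta_i$, and then pays $v_i(\theta_i)$. Prices below the support never help the seller and are ignored. A randomized mechanism is a distribution over such mechanisms.

A *utility* is a nonzero, nondecreasing, concave function $u:[0,\infty)\to[0,\infty)$ with $u(0)=0$. Let $\mathrm{OPT}_u$ be the supremum of $\mathbb E\,u(\mathrm{Rev})$ over feasible mechanisms. Let $\mu$ be the optimal expected revenue. A mechanism is

- a *universal $\rho$-approximation* if $\mathbb E\,u(\mathrm{Rev})\ge\rho\,\mathrm{OPT}_u$ for all $u$;
- a *strong $\rho$-approximation* if $\mathbb E\,u(\mathrm{Rev})\ge\rho\,u(\mu)$ for all $u$.

Strong implies universal, because $\mathrm{OPT}_u\le u(\mu)$ by Jensen's inequality.

For $k\le n$ units and $n$ i.i.d. bidders, let $\rho^*(n,k)$ be the infimum, over regular distributions, of the best universal ratio of a randomized mechanism. The mechanism may depend on the distribution. Throughout,
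$$\kappa=\min\{k,n^{2/3}\}.$$

### Previous results

Sundararajan and Yan [SY] proved the following for i.i.d. regular bidders.

- A posted price has universal ratio $1/8$ with limited supply.
- The ratio is $1/2$ with unlimited supply, even for non-identical bidders. This is optimal among deterministic mechanisms for one bidder.
- VCG has ratio $1-1/n$ for $k=1$, and $(1-k/n)/4$ in general.
- VCG with $n+k$ bidders obtains $1/4$ of the optimal utility with $n$ bidders. They conjectured that the factor $1/4$ can be removed, as in the risk-neutral theorem of Bulow and Klemperer [BK].

They left open the right ratio for limited supply and the extension to combinatorial constraints. These are the best explicit utility-oblivious bounds I know. I quote the conference version of [SY], having seen only the abstract of the journal version.

Yan [Y] remarks that his correlation-gap lemma can improve the posted-price analysis of [SY]. For a *risk-neutral* seller, he proves posted-price ratios of $1-1/e$ for matroids and $1-k^ke^{-k}/k!$ for $k$ units. Bhalgat, Chakraborty and Khanna [BCK] obtain $1-1/e-\varepsilon$ for $k$ units and arbitrary distributions, but their mechanism *depends on $u$*. The recent Bulow–Klemperer refinements in [BFL] concern expected revenue.

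### New results

**Theorem 1.** For independent regular bidders and any matroid constraint on the set of winners, there is a deterministic sequential posted-price mechanism that is a strong $1/2$-approximation. No larger universal constant is possible, even with randomization.

The remaining theorems concern $k$ units and i.i.d. regular bidders.

**Theorem 2.** Some anonymous posted price, offered in any order while supply lasts, is a strong approximation with ratio
$$\max\Big\{1-\Big(\frac n{n+1}\Big)^n,\ 1-\frac{3}{2\sqrt\kappa}\Big\}\ \ge\ \frac12 .$$

**Theorem 3.** There is an absolute constant $c>0$ such that $\rho^*(n,k)\le1-c/\sqrt\kappa$ for all $2\le k\le n$. Hence
$$1-\rho^*(n,k)=\Theta\big(k^{-1/2}+n^{-1/3}\big)\qquad(2\le k\le n).$$

The condition $k\ge2$ is necessary, since $\rho^*(n,1)\ge1-1/n$ by [SY]. With one unit, competition removes the cost of not knowing $u$. With any fixed larger supply, it does not.

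**Theorem 4.**

(a) For $n>k$, VCG is a strong approximation with ratio
$$\max\Big\{\frac12\Big(1-\frac kn\Big),\ 1-\frac kn-\frac1{\sqrt{2\pi k}}\Big\}.$$

(b) VCG with $n+k$ bidders has expected utility at least $\max\{1/2,\ 1-1/\sqrt{\pi k}\}\,u(\mu)$. Here $\mu$ is the optimal revenue with $n\ge k$ bidders.

**Theorem 5.** Let values have distribution function $1-(1+z)^{-2}$. For each $k\ge2$ there is $c_k>0$ with the following property. For every $n>k$ there is a utility $u$ for which VCG with at most $(1+c_k)n$ bidders obtains at most $1-c_k$ times the optimal utility with $n$ bidders.

Taking $n\ge k/c_k$ disproves the conjecture of [SY]. Even $o(n)$ extra bidders do not suffice.

## 2. Preliminaries

We use the standard ex ante relaxation [CHMS, Y]. Let $P$ be the convex hull of the indicator vectors of feasible sets, and put
$$B=\max_{x\in P}\sum_iR_i(x_i).$$
In any mechanism, the vector $(\mathbb E\theta_i)_i$ lies in $P$, and bidder $i$ pays $\mathbb E R_i(\theta_i)\le R_i(\mathbb E\theta_i)$ in expectation. Hence $\mu\le B$. We may assume $B>0$.

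Every utility satisfies $u(z)\ge u(B)\min\{z/B,1\}$. Therefore
$$\mathbb E\min\{\mathrm{Rev}/B,1\}\ge\rho\quad\Longrightarrow\quad\text{the mechanism is a strong $\rho$-approximation.}\tag{1}$$

Next, take a regular bidder, $x\in(0,1]$ and $r=R(x)$. For $q>x$, concavity and $R(1)\ge0$ give $R(q)\ge r(1-q)$. For $q\le x$ we have $v(q)\ge v(x)$. Thus
$$v(q)\ge\min\{v(x),\ r(1-q)/q\}.\tag{2}$$
Substituting $q=r/(r+p)$ gives
$$\Pr[\text{value}\ge p]\ge\frac r{r+p}\qquad\text{for }0<p\le v(x).\tag{3}$$
This extends the concavity estimate behind the Hedge mechanism of [SY].

We also use a standard fact about graphs.

**Balanced orientations.** Every finite graph has an orientation in which in-degree and out-degree differ by at most one at each vertex. To obtain one, join all odd-degree vertices to a new vertex, follow an Euler tour in each component, and delete the new vertex.

## 3. Matroids

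The key lemma treats the loss from the matroid constraint and the loss from risk together. Its proof adapts the Poisson-clock method of [CCPV].

**Lemma 6.** Let $x$ lie in a matroid polytope. Let $p_i\in[0,1]$, and suppose $\ell=\sum_ip_ix_i\le1$. Let $W(S)$ be the maximum $p$-weight of an independent subset of $S$. If $A$ contains each $i$ independently with probability $x_i$, then
$$\mathbb E\min\{W(A),1\}\ge\ell/2 .$$

*Proof.* Assume $\ell>0$. The weighted rank function $W$ is monotone and submodular. Fix $S$ and put $d_i=W(S+i)-W(S)\in[0,1]$. Let $I$ be a random independent set with marginals $x$. Then
$$\sum_ix_id_i=\mathbb E\sum_{i\in I}d_i\ \ge\ \mathbb E\,W(S\cup I)-W(S)\ \ge\ \ell-W(S).$$

Put $f=\min\{W,1\}$. If $f(S)<\ell$, then $f(S)=W(S)$ and
$$f(S+i)-f(S)=\min\{d_i,1-f(S)\}\ge d_i(1-f(S))\ge d_i(1-f(S)/\ell).$$
It follows that
$$\sum_ix_i\big(f(S+i)-f(S)\big)\ \ge\ \frac{\big((\ell-f(S))^+\big)^2}{\ell}.\tag{4}$$
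If $f(S)\ge\ell$, then (4) holds trivially.

Give each element $i$ an independent exponential clock of rate $x_i$. Let $S_t$ be the set of clocks that have rung by time $t$, and put $y(t)=\mathbb Ef(S_t)$. By (4) and Jensen's inequality,
$$y'(t)=\mathbb E\sum_ix_i\big(f(S_t+i)-f(S_t)\big)\ge\frac{\big((\ell-y(t))^+\big)^2}{\ell}.$$
If $y(1)<\ell$, then $\ell/(\ell-y(t))$ starts at $1$ and has derivative at least $1$ on $[0,1]$. So in all cases $y(1)\ge\ell/2$.

Finally, $\Pr[i\in S_1]=1-e^{-x_i}\le x_i$, so $\mathbb Ef(A)\ge y(1)$. ∎

**Proof of the guarantee in Theorem 1.** Let $x$ attain $B$, and discard bidders with $x_i=0$. Every remaining singleton is feasible. Set
$$p_i=\min\{v_i(x_i),B\}.$$
Visit the bidders in decreasing order of $p_i$. Offer price $p_i$ whenever serving $i$ is still feasible. This is the greedy pricing of [CHMS, Y] with prices capped at $B$.

Scale so that $B=1$. Put $r_i=R_i(x_i)$, $H=\{i:p_i=1\}$ and $h=\sum_{i\in H}r_i$. The bidders in $H$ come first. If any of them has value at least $1$, the revenue is at least $1$. By (3), the probability that none does is at most
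$$\prod_{i\in H}\frac1{1+r_i}\le\frac1{1+h}.$$

Condition on that event. Each bidder outside $H$ is independently willing to buy with probability $x_i$. The mechanism runs the matroid greedy algorithm on the set $A$ of willing bidders, so it earns $W(A)$. Since $\sum_{i\notin H}p_ix_i=1-h$, Lemma 6 gives
$$\mathbb E(1-\mathrm{Rev})^+\le\frac1{1+h}\Big(1-\frac{1-h}2\Big)=\frac12 .$$
Now apply (1). ∎

The optimality of $1/2$ is the case $n=1$ of Lemma 9 below.

## 4. Identical bidders

By symmetry and concavity, $B=nr$, where $r=R(x)$ and $x$ maximizes $R$ on $[0,k/n]$. In particular,
$$v(x)=r/x\ge B/k.$$

**Proof of Theorem 2.** For a real $m\in(0,k]$, post the price
$$p=\min\{v(x),B/m\}.$$
Let $s=m/(n+m)$ and $X\sim\mathrm{Bin}(n,s)$. We claim that
$$\mathbb E\min\{\mathrm{Rev}/B,1\}\ \ge\ g_n(m):=\mathbb E\min\{X/m,1\}.\tag{5}$$

Let $\xi_i$ indicate that bidder $i$ has value at least $p$. Since $kp\ge B$, we have $\min\{\mathrm{Rev},B\}=\min\{\sum_ip\xi_i,B\}$.

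Put $\bar p=B/m$, so that $s=r/(r+\bar p)$. Then $p\,\mathbb E\xi_i\ge\bar ps$. If $p=\bar p$, this is (3). If $p=v(x)$, the left side equals $r$, which is at least $\bar ps$.

Since $p\le\bar p$, every nondecreasing concave $\psi$ satisfies
$$\mathbb E\psi(p\xi_i)-\psi(0)\ \ge\ \frac{p\,\mathbb E\xi_i}{\bar p}\big(\psi(\bar p)-\psi(0)\big)\ \ge\ s\big(\psi(\bar p)-\psi(0)\big).$$
So we may replace the variables $p\xi_i$, one at a time, by independent variables $\bar p\cdot\mathrm{Bernoulli}(s)$ without increasing the expected capped sum. This proves (5).

For $m=1$ we get $g_n(1)=1-(n/(n+1))^n\ge1/2$.

For general $m$, both $\mathbb EX$ and $\operatorname{Var}X$ are at most $m$. Hence $\mathbb E(X-m)^+\le\frac12\mathbb E|X-\mathbb EX|\le\frac12\sqrt m$, and
$$g_n(m)\ge\frac n{n+m}-\frac1{2\sqrt m}\ge1-\frac mn-\frac1{2\sqrt m}.$$
Since $\kappa/n\le\kappa^{-1/2}$, we obtain
$$g_n(\kappa)\ge1-\frac3{2\sqrt\kappa}.\tag{6}$$
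Use the better of $m=1$ and $m=\kappa$, and apply (1). ∎

**Proof of Theorem 4.** Run VCG with $N>k$ bidders, keeping $B$ as the benchmark for $n$ bidders. Let $Q_j$ be the $j$-th smallest of $N$ uniform variables, with density $f_j$. The revenue is $kv(Q_{k+1})$. By (2),
$$\min\{\mathrm{Rev}/B,1\}\ge\min\Big\{1,\ \frac{k(1-Q_{k+1})}{nQ_{k+1}}\Big\}.$$
The beta densities satisfy
$$\frac{k(1-q)}{nq}f_{k+1}(q)=\frac{N-k}nf_k(q).$$
Split the expectation at $s=k/(n+k)$. With $X\sim\mathrm{Bin}(N,s)$, this gives
$$\mathbb E\min\{\mathrm{Rev}/B,1\}\ge\Pr[X>k]+\frac{N-k}n\Pr[X<k].\tag{7}$$

(a) For $N=n$, the right side of (7) is at least $(1-k/n)(1-\Pr[X=k])$. Using $\ln(1+z)\ge z-z^2/2$ and Stirling's bound,
$$\Pr[X=k]=\frac{k^k}{k!}\Big(1+\frac kn\Big)^{-n}\prod_{j=0}^{k-1}\Big(1-\frac jn\Big)\le\frac{k^ke^{-k}}{k!}e^{k/(2n)}\le\frac{e^{k/(2n)}}{\sqrt{2\pi k}}.$$
For $k=1$, the middle bound is at most $e^{-3/4}<1/2$. For $k\ge2$, the last bound is at most $\sqrt{e/(4\pi)}<1/2$. This gives the first ratio. The second follows from $(1-k/n)e^{k/(2n)}\le1$.

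(b) For $N=n+k$, the right side of (7) equals $1-\Pr[X=k]$. Stirling's bounds give
$$\Pr[X=k]\le\sqrt{\frac{n+k}{2\pi kn}}\le\frac1{\sqrt{\pi k}}.$$
This is below $1/2$ for $k\ge2$. For $k=1$, the probability is $(n/(n+1))^n\le1/2$. ∎

## 5. The exact Bulow–Klemperer conjecture is false

The idea is to treat nearby bids as tied and to break ties non-transitively. Some winners then pay more than in VCG and others pay less, and the total fluctuates less.

Scale the distribution in Theorem 5 by $n^{-1/2}$, which only rescales the argument of $u$. Then
$$v(q)=(nq)^{-1/2}-n^{-1/2}.\tag{8}$$
The tail probability at $z$ is $\frac1n(z+n^{-1/2})^{-2}$, and the density is $\frac2n(z+n^{-1/2})^{-3}$.

**Lemma 7.** For each $k\ge2$ there are $\gamma_k>0$ and $t_k\le2k$ such that the following holds. For all $n>k$, under (8) and with $u(z)=\min\{z,t_k\}$,
$$\mathrm{OPT}_u\ge\mathbb E\,u(\mathrm{Rev}_{\mathrm{VCG}})+\gamma_k .$$

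*Proof.* Let $I=[1,1+h]$, where $h\in(0,1)$ is chosen below. Put $t_k=k+kh/2$. Fix a balanced orientation of the complete graph on $\{0,\dots,k\}$. Its out-degrees $d_j$ lie in $\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$ and average $k/2$.

*The mechanism.* Let $S$ be the set of the $k+1$ highest bidders. Label them $0,\dots,k$ in order of their indices, not their bids. All but one member of $S$ win. The loser is chosen as follows.

- If the lowest value in $S$ is outside $I$, that bidder loses.
- Otherwise, let $T$ be the set of members of $S$ with value in $I$. If $|T|=2$, the head of the arc between their labels loses. If $|T|\ne2$, the member of $T$ with the smallest label loses.

*Truthfulness.* Fix the bids other than $i$'s. Let $y$ and $y'$ be the $k$-th and $(k+1)$-st highest of them, with $y'=0$ if it does not exist.

- Suppose $y\notin I$. Then $i$ wins when she bids above $y$. She loses when she bids below $y$: if she is in $S$ with a bid in $I$, then $T=\{i\}$. Her threshold price is $y$.
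- Suppose $y\in I$. Then $i$ loses below $\max\{1,y'\}$ and wins above $1+h$. Between these bids, $S$ and $T$ do not change, so neither does the outcome. Her threshold price is $\max\{1,y'\}$ or $1+h$.

Charging threshold prices therefore gives a deterministic, truthful, individually rational mechanism.

*Comparison with VCG.* If the $(k+1)$-st highest value is outside $I$, the two mechanisms have the same revenue. If it is in $I$, every winner has $y\in I$. Both mechanisms then sell $k$ units at prices in $I$, so their revenues differ by at most $kh$.

The probability that at least two values lie in $I$ is at most $\binom n2(2h/n)^2\le2h^2$. These profiles cost at most $2kh^3$ in expected utility.

The only other profiles on which the revenues can differ form the event $E$: exactly $k$ values are above $I$ and exactly one is in $I$. We have
$$\Pr[E]\ge n\binom{n-1}k\cdot\frac{2h}{27n}\cdot\Big(\frac1{9n}\Big)^k\Big(1-\frac1n\Big)^{n-1}\ge a_kh$$
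for some $a_k\in(0,1)$ depending only on $k$.

Condition on $E$. The label $j$ of the bidder in $I$ is uniform on $\{0,\dots,k\}$. A winner pays $1+h$ if there is an arc from $j$ to her label, and pays $1$ otherwise. So the revenue is $k+hd_j$. Its expected shortfall below $t_k$ is
$$h\,\mathbb E(k/2-d_j)^+=\begin{cases}0&k\text{ even},\\ h/4&k\text{ odd}.\end{cases}$$

On $E$, VCG earns $k+khZ$, where $Z$ has a decreasing density on $[0,1]$. Its expected shortfall is $kh\,\mathbb E(1/2-Z)^+\ge kh/8$. For every $k\ge2$, our mechanism thus gains at least $h/8$ conditional on $E$.

The net gain is at least $a_kh^2/8-2kh^3$. For $h=a_k/(32k)$, this is a positive constant $\gamma_k$. ∎

**Proof of Theorem 5.** Take $u$ from Lemma 7. Increasing the number of bidders from $n$ to $N$ changes VCG's revenue only if a new bidder is among the top $k+1$. This has probability at most $(k+1)(N-n)/N$.

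Since $u\le2k$, VCG gains at most $2k(k+1)c_k$ in expected utility when $N\le(1+c_k)n$. Take $c_k=\gamma_k/(4k(k+1))$. Then VCG obtains at most
$$\mathrm{OPT}_u-\gamma_k/2\le(1-c_k)\mathrm{OPT}_u,$$
because $\mathrm{OPT}_u\le2k$. Using fewer than $n$ bidders only lowers VCG's revenue. ∎

## 6. The lower bound for all mechanisms

### 6.1 Three lemmas

A *limit curve* is a nonnegative function $R$ that is concave and continuous on $(0,1]$, with $R(1)=0$ and $R(0+)>0$. We still set $R(0)=0$ and $v(q)=R(q)/q$. The next lemma lets us use such curves in lower bounds.

**Lemma 8.** Let $\rho<\rho^*(n,k)$. For any limit curve and any finite set of utilities, some mechanism is a $\rho$-approximation for all of these utilities.

*Proof.* For $j\ge2$, let $R_j(q)=\mathbb E\,R(\mathrm{Bin}(j,q)/j)$ be the Bernstein polynomial of $R$. It vanishes at $0$ and $1$. It is strictly concave, because the sequence $R(i/j)$ is concave and not affine. So $R_j$ is regular. Also $R_j\le R$ by Jensen's inequality, and $R_j\to R$ pointwise.

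Describe mechanisms by their quantile thresholds. At each quantile profile, a mechanism's revenue under $R_j$ is at most its revenue under $R$, and converges to it. By Fatou's lemma, $\liminf_j\mathrm{OPT}_u(R_j)\ge\mathrm{OPT}_u(R)$. The right side is finite because $R$ is bounded.

Fix $\rho'\in(\rho,\rho^*)$. For large $j$, take a universal $\rho'$-approximation for $R_j$ and use its thresholds under $R$. ∎

**Lemma 9.** $\rho^*(n,k)\le n/(n+1)$.

*Proof.* Use $R(q)=1-q$, the limit of the left-triangle curves of [SY]. A price $p$ is accepted with probability $1/(1+p)$. Letting a posted price tend to infinity shows that $\mu=n$.

Suppose a mechanism makes at least one sale with probability $a$. Its expected revenue is at most $\sum_i(1-\mathbb E\theta_i)\le n-a$. For $u(z)=\min\{z,t\}$, it obtains at most $ta$, whereas $\mathrm{OPT}_u\ge t/(1+t)$. By Lemma 8,
$$\rho^*(n,k)\le\max_a\min\{1-a/n,\ (1+t)a\}.$$
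Let $t\to0$. ∎

For a mechanism $M$, define its *shortfall*
$$D(M)=\mathbb E(1-\mathrm{Rev}/n)^+.$$
Write $\theta$ for the threshold of a uniformly random bidder, and interpret $s/0$ as $+\infty$. The next lemma shows that a mechanism whose thresholds are essentially at most $s$ must carry risk of order $1/\sqrt{ns}$, however it correlates its offers.

**Lemma 10.** Consider a sequence of i.i.d. instances with $R\le1$, mechanisms $M$, and numbers $s$. Suppose that
$$s\to0,\qquad ns\to\infty,\qquad\mathbb E(1-s/\theta)^+\to0 .$$
Then $\liminf\sqrt{ns}\,D(M)\ge1/\sqrt{2\pi}$.

*Proof.* Let $J$ be a finite nonempty set of integers. Define
$$w(j)=\frac{|\{l\in J:l\ge j\}|}{|J|}\in[0,1],\qquad\Delta(j)=w(j)-w(j+1)=\frac{\mathbf 1[j\in J]}{|J|}.$$
Let $Z$ count the bidders with quantile below $s$. Let $Z_i$ be the same count without bidder $i$.

Condition on $q_{-i}$ and on the mechanism's randomness. This fixes $\theta_i$ and $Z_i$. Integrating over $q_i$ gives
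$$\mathbb E_{q_i}[w(Z)]=w(Z_i)-s\Delta(Z_i),$$
$$\mathbb E_{q_i}[w(Z)\,\mathrm{pay}_i]=R(\theta_i)\big[w(Z_i)-\Delta(Z_i)\min\{1,s/\theta_i\}\big].$$
The bracket is nonnegative and $R\le1$. Subtracting,
$$\mathbb E_{q_i}[w(Z)(1-\mathrm{pay}_i)]\ge\Delta(Z_i)\big(1-s-(1-s/\theta_i)^+\big).$$
Now take expectations and average over $i$:
$$D(M)\ge\mathbb E\big[w(Z)(1-\mathrm{Rev}/n)\big]\ge\frac{(1-s)\Pr[\mathrm{Bin}(n-1,s)\in J]-\mathbb E(1-s/\theta)^+}{|J|}.$$

Fix $L>0$, and let $J$ be the set of integers within $L\sqrt{ns}$ of $ns$. The central limit theorem gives
$$\liminf\sqrt{ns}\,D(M)\ge\frac{2\Phi(L)-1}{2L},$$
where $\Phi$ is the standard normal distribution function. Let $L\to0$. ∎

### 6.2 Proof of Theorem 3

Suppose the theorem is false. Then there is a sequence of pairs $2\le k\le n$ and numbers $\varepsilon>1-\rho^*(n,k)$ with $\varepsilon\sqrt\kappa\to0$. After passing to a subsequence, one of the three cases below holds.

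In each case we choose a curve and one risk-averse utility. By the definition of $\rho^*$, or by Lemma 8, some mechanism $M$ is a $(1-\varepsilon)$-approximation both for that utility and for expected revenue. We derive a contradiction.

In Cases 2 and 3 the utility is $\min\{z/n,1\}$, so
$$D(M)\le D(M')+\varepsilon\quad\text{for every feasible mechanism }M'.\tag{9}$$

#### Case 1: $k$ is constant

By Lemma 9, $n\to\infty$. Use the distribution (8) and the utility $u$ of Lemma 7. We show that near-optimal revenue forces $M$ to behave like VCG.

Here $\mu\le B\le\sqrt k$. The virtual value is $\varphi(q)=R'(q)=\frac12(nq)^{-1/2}-n^{-1/2}$. Let $q_{(j)}$ be the $j$-th smallest quantile. By Myerson's theorem [M], expected revenue equals the expected total virtual value of the winners, and $\mu=\mathbb E\sum_{j\le k}\varphi(q_{(j)})^+$.

Let $E$ be the event that $M$'s winners are not exactly the top $k$ bidders. On $E$, their total virtual value falls short of the maximum by at least
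$$G=\big(\varphi(q_{(k)})-\varphi(q_{(k+1)})^+\big)^+ .$$
So $\mathbb E[G\mathbf 1_E]\le\varepsilon\sqrt k\to0$.

The pair $(nq_{(k)},nq_{(k+1)})$ converges in distribution to the $k$-th and $(k+1)$-st arrival times of a unit Poisson process. Hence $G$ converges in distribution to an almost surely positive variable. For every $a>0$ we have $\Pr[E]\le\Pr[G\le a]+\varepsilon\sqrt k/a$. Therefore $\Pr[E]\to0$.

Let $\theta_i^*$ be the VCG thresholds. The expected size of the symmetric difference of the two winner sets is
$$\eta:=\sum_i\mathbb E|\theta_i-\theta_i^*|\le2k\Pr[E]\to0 .$$

For one bidder and two thresholds $a<b$, the expected absolute difference between the payments is
$$R(a)-av(b)+(b-a)v(b)\le\frac{3(\sqrt b-\sqrt a)}{\sqrt n}\le3\sqrt{\frac{b-a}n}.$$
Sum over bidders and apply Cauchy–Schwarz. This gives $\mathbb E|\mathrm{Rev}_M-\mathrm{Rev}_{\mathrm{VCG}}|\le3\sqrt\eta\to0$.

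Since $u$ is 1-Lipschitz, Lemma 7 gives $\mathbb E\,u(\mathrm{Rev}_M)\le\mathrm{OPT}_u-\gamma_k+o(1)$. As $\mathrm{OPT}_u\le2k$, this contradicts $\varepsilon\to0$.

#### Case 2: $k\to\infty$ and $k/n^{2/3}$ is bounded away from zero

Here $\kappa=\Theta(n^{2/3})$ and $\varepsilon=o(n^{-1/3})$. Use $R(q)=1-q$.

The posted price $n/\kappa$ has shortfall exactly $1-g_n(\kappa)$. By (6) and (9), $D(M)\le Cn^{-1/3}$ for some constant $C$.

The revenue guarantee gives $n(1-\mathbb E\theta)\ge(1-\varepsilon)n$, so $\mathbb E\theta\le\varepsilon$. Fix $a>0$ and put $s=an^{-1/3}$. Then
$$\mathbb E(1-s/\theta)^+\le\Pr[\theta>s]\le\varepsilon/s\to0 .$$
Lemma 10 now gives $C\sqrt a\ge1/\sqrt{2\pi}$. This is false for small $a$.

#### Case 3: $k\to\infty$ and $k/n^{2/3}\to0$

Put $s=k/n$ and $\delta=1/(200\sqrt k)$. Both $s$ and $\varepsilon$ are $o(\delta)$. Use the limit curve
$$R(q)=\min\Big\{1-\delta+\frac{\delta q}s,\ \frac{1-q}{1-s}\Big\},$$
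whose maximum is $R(s)=1$.

**Step 1: near-optimal revenue forces a large shortfall.** A bidder's VCG threshold $Q$ has distribution $\mathrm{Beta}(k,n-k)$. Its mean is $s$ and its variance is at most $s^2/k$. Hence
$$1-\frac\mu n\le1-\mathbb ER(Q)\le\Big(\frac\delta s+\frac1{1-s}\Big)\frac s{\sqrt k}=o(\delta).$$
So $M$ satisfies $\mathbb ER(\theta)\ge1-o(\delta)$. Since $R(\theta)\le1-\delta(1-\theta/s)^+$, we get $\mathbb E(1-\theta/s)^+\to0$.

The supply constraint gives $\mathbb E\theta\le s$. Therefore
$$\mathbb E(1-s/\theta)^+\le\mathbb E(\theta/s-1)^+\le\mathbb E(1-\theta/s)^+\to0 .$$
By Lemma 10,
$$\liminf\sqrt k\,D(M)\ge\frac1{\sqrt{2\pi}}>0.398.\tag{10}$$

**Step 2: a mechanism with smaller shortfall.** We use two prices, balanced so that at every profile almost exactly half of each relevant group of bidders sees each price. Balancing offers in this way is related to the hat-guessing technique of Aggarwal et al. [AFGHIS].

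Let $\alpha=7/10$ and $\beta=5/4$. Call bidder $i$ *high* if $q_i<\alpha s$, *middle* if $\alpha s\le q_i<\beta s$, and *low* otherwise.

Form a bipartite graph whose two sides are copies of $\{\text{high},\text{middle},\text{low}\}^n$. For each bidder $i$ and each type profile $t_{-i}$ of the others, add an edge $(i,t_{-i})$. It joins the left copy of $(\text{high},t_{-i})$ to the right copy of $(\text{middle},t_{-i})$.

Take a balanced orientation of this graph. Give bidder $i$ the threshold $\alpha s$ if the edge $(i,t_{-i})$ points right, and $\beta s$ otherwise. Her threshold does not depend on her own bid.

At a profile $t$, the edges at the left copy of $t$ correspond to the high bidders. The edges at the right copy correspond to the middle bidders. So each of these two groups is split between the thresholds into parts whose sizes differ by at most one.

Let $Z_\alpha$ and $Z_\beta$ count the quantiles below $\alpha s$ and below $\beta s$. Then:

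- the number of winners with threshold $\alpha s$ is within $1/2$ of $Z_\alpha/2$;
- the number of winners with threshold $\beta s$ is within $1$ of $Z_\beta/2$;
- the total number of winners is at most $Z_\alpha+(Z_\beta-Z_\alpha+1)/2=(Z_\alpha+Z_\beta+1)/2$.

To respect the supply, withdraw bidder $i$'s offer whenever the *other* bidders contribute more than $2k-3$ to $Z_\alpha+Z_\beta$. This preserves truthfulness. If any offer stands, then $Z_\alpha+Z_\beta\le2k-1$, so there are at most $k$ winners. Call the resulting mechanism $M'$.

The sum $Z_\alpha+Z_\beta$ has mean $1.95k$ and variance $O(k)$. By Chebyshev's inequality, the probability that any offer is withdrawn is $O(1/k)$.

Eventually both $R(\alpha s)$ and $R(\beta s)$ are at least $1-\delta$. When no offer is withdrawn, it follows that
$$\frac{\mathrm{Rev}}n\ge(1-\delta)\big(Y-O(1/k)\big),\qquad\text{where }Y=\frac{Z_\alpha}{2\alpha k}+\frac{Z_\beta}{2\beta k}.$$
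Consequently,
$$D(M')\le\delta+\mathbb E(1-Y)^++O(1/k).$$

The variable $Y$ is a sum of $n$ independent terms, each of size $O(1/k)$. It satisfies
$$\mathbb EY=1,\qquad k\operatorname{Var}Y=\frac14\Big(\frac1\alpha+\frac3\beta\Big)-\frac kn\ \longrightarrow\ \frac{67}{70}.$$
By the Lindeberg central limit theorem, $\sqrt k(Y-1)$ converges in distribution to $\mathcal N(0,67/70)$. Its second moments are bounded, so the expectation of its negative part converges too. Thus
$$\limsup\sqrt k\,D(M')\le\frac1{200}+\sqrt{\frac{67}{70}}\cdot\frac1{\sqrt{2\pi}}<0.396.$$
Since $\varepsilon\sqrt k\to0$, this contradicts (9) and (10).

All three cases are impossible, which proves $\rho^*(n,k)\le1-c/\sqrt\kappa$. Theorem 2 gives the matching bound, and $\kappa^{-1/2}=\max\{k^{-1/2},n^{-1/3}\}$. ∎
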